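\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\G}{\Gamma}
\newcommand{\bs}{\backslash}

\title{Lattices for Davis complexes from permutation actions of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be the automorphism group of the Davis complex of a Coxeter system $(W,S)$. Under four conditions on the nerve of $(W,S)$, Thomas proved that $G$ contains a nonuniform lattice whose covolume is a limit of covolumes of uniform lattices. We give a short proof of this theorem, which needs only the Coxeter presentation and Serre's covolume formula. The lattices are obtained by lifting an abelian group of permutations of an explicit $W$--set. A variant of the construction shows that the same conclusion holds whenever $G$ is nondiscrete.
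\end{abstract}

\section{Introduction}\label{s:intro}

A \emph{lattice} in a locally compact group $G$ is a discrete subgroup $\G$ for which Haar measure $\mu$ induces a finite invariant measure on $\G\bs G$. The number $\mu(\G\bs G)$ is its \emph{covolume}, and $\G$ is \emph{uniform} when $\G\bs G$ is compact. For a given $G$ one would like to know:
\begin{enumerate}
\item whether lattices of both kinds, uniform and nonuniform, exist;
\item whether their covolumes can accumulate; and
\item whether they must be finitely generated.
\end{enumerate}

For automorphism groups of locally finite trees the answers often differ from those for semisimple Lie groups (see Bass--Lubotzky~\cite{BL}). Some of the behaviour found for trees persists in higher dimensions. For instance, Thomas showed that covolumes accumulate for certain right-angled buildings~\cite{Th1} and Fuchsian buildings~\cite{Th2}, and in~\cite{Th} she answered all three questions for a large class of Davis complexes. The purpose of this paper is to give an elementary proof of the main result of~\cite{Th}.

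To state it, let $(W,S)$ be a Coxeter system with $S$ finite, and write $m_{rr'}$ for the order of $rr'$, where $r,r'\in S$. A subset $T$ of $S$ is \emph{spherical} if it generates a finite subgroup $W_T$. The nonempty spherical subsets are the simplices of the \emph{nerve} $L$. The group $A$ of \emph{label-preserving automorphisms} of $L$ consists of the permutations of $S$ which preserve the numbers $m_{rr'}$. An element of $A$ \emph{fixes the star} of $s\in S$ if it fixes $s$ and every $r$ with $m_{sr}<\infty$. For $T$ spherical and $s\in T$, the group $W_T$ is \emph{halvable along $s$} if the elements $r$ and $srs$, for $r\in T-\{s\}$, generate a subgroup of index $2$ in $W_T$.

\begin{maintheorem}[Thomas \cite{Th}]
Let $\Sigma$ be the Davis complex of $(W,S)$ and let $G=\Aut(\Sigma)$. Suppose that $s_1,s_2\in S$ and $\alpha_1,\alpha_2\in A-\{1\}$ satisfy the following, for $i=1,2$:
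\begin{enumerate}
\item\label{c:fix} the star of $s_{3-i}$ is fixed by $\alpha_i$;
\item\label{c:free} the action of $\langle\alpha_i\rangle$ on the orbit of $s_i$ is free;
\item\label{c:orbit} $m_{s_ir}=\infty$ for each $r\neq s_i$ in this orbit; and
\item\label{c:halvable} $W_T$ is halvable along $s_i$ for each spherical $T$ containing $s_i$.
\end{enumerate}
Then $G$ contains a nonuniform lattice $\G$ and an infinite family of uniform lattices $(\G_n)$ with $\mu(\G_n\bs G)\to\mu(\G\bs G)$.
\end{maintheorem}

\noindent The proof also yields both corollaries in~\cite{Th}.

\begin{corollary}\label{c:consequences}
For such $G$, the covolumes of lattices form a nondiscrete set, and some lattice is not finitely generated.
\end{corollary}

Our argument uses neither $\alpha_2$ nor Condition~\eqref{c:orbit}. In Section~\ref{s:general}, which is not needed for the Main Theorem, we remove Conditions~\eqref{c:free} and~\eqref{c:halvable} as well.

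\begin{theorem}\label{t:general}
The conclusions of the Main Theorem and of Corollary~\ref{c:consequences} hold whenever some nontrivial element of $A$ fixes the star of a vertex of $L$.
\end{theorem}

\noindent By Haglund--Paulin~\cite[Th\'eor\`eme 5.12]{HP} and White~\cite{Wh}, this hypothesis is equivalent to $G$ being nondiscrete. A discrete group has no nonuniform lattices, so we obtain:

\begin{corollary}\label{c:iff}
The automorphism group of a Davis complex contains a nonuniform lattice if and only if it is nondiscrete.
\end{corollary}

To our knowledge Theorem~\ref{t:general} is new, and the proof in~\cite{Th} is the only previous proof of the Main Theorem. That proof develops a theory of group actions on complexes of groups, applies it to iterated wreath products acting on tree-like unions of chambers, and identifies universal covers by means of covering theory for complexes of groups. For a subclass of these Davis complexes, Sercombe~\cite{Se} used other complexes of groups to show that the covolumes of uniform lattices alone form a nondiscrete set, and he asked whether this is so for all nondiscrete $G$. Our construction shows that these covolumes always accumulate at a positive number, although we do not prove that this number is the covolume of a uniform lattice.

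We proceed as follows. A transitive action of $W$ on a set $Y$ gives an orbit map $W\to Y$. In Section~\ref{s:group_actions} we show that a group $H$ of permutations of $Y$, which commutes with $W$ up to suitable relabellings of the generators, lifts through this map to a subgroup of $G$ with the same quotient and the same stabilisers. In Section~\ref{s:proof} we write down such a set $Y$, with $H$ a direct sum of finite cyclic groups. The covolume is then a geometric series. Since the lattices act on $\Sigma$ by definition, there is no universal cover to identify.

Several ideas here come from earlier work. We take from~\cite{Th} the plan of arranging finite pieces along a tree whose quotient is a ray, and of deducing infinite generation from a surjection onto the group acting on that tree. Our Theorem~\ref{t:lifting} takes over the role of~\cite[Theorem 3.1]{Th}. Rays of growing finite abelian groups are familiar from tree lattices~\cite{BL}, and direct powers of cyclic groups are used in this way in~\cite{Se}. Automorphisms of Cayley graphs of Coxeter groups are studied through their local permutations of the generators by White~\cite{Wh} and Berlai--Ferov~\cite{BF}. None of the results of these papers is needed for the proofs below.

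\section{Background}\label{s:background}

We recall the covolume formula in Section~\ref{ss:lattices} and the Davis complex in Section~\ref{ss:davis}.

\subsection{Lattices and covolumes}\label{ss:lattices}

\begin{theorem}[Serre \cite{S}; see also {\cite[Chapter 1]{BL}}]\label{t:serre}
Let a unimodular locally compact group $G$ act transitively on a set $V$ with compact open stabilisers, and scale $\mu$ so that these have measure $1$. If $\G\leq G$ has finite stabilisers on $V$, then $\G$ is discrete and
\[ \mu(\G\bs G)=\sum_{v\in\G\bs V}\frac{1}{|\Stab_\G(v)|}. \]
Moreover $\G\bs G$ is compact if and only if $\G\bs V$ is finite.
\end{theorem}

\subsection{Davis complexes}\label{ss:davis}

The defining relators of $W$ are the words $r^2$, for $r\in S$, and $(rr')^{m_{rr'}}$, for $r\neq r'$ with $m_{rr'}<\infty$. Note that the letters of any one relator form a spherical set. The group $A$ acts on $W$ by automorphisms.

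A \emph{spherical coset} is a subset $wW_T$ of $W$ with $T$ spherical. The \emph{Davis complex} $\Sigma$ is the geometric realisation of the set of spherical cosets, ordered by inclusion (see~\cite[Chapter 7]{D}). It is the union of its \emph{chambers}, where the chamber of $w\in W$ is the finite subcomplex spanned by the cosets containing $w$. The group $W\rtimes A$ acts on $\Sigma$, preserving the standard piecewise Euclidean metric.

The group $G=\Aut(\Sigma)$ is locally compact, with compact open vertex stabilisers. It contains $W$ as a uniform lattice, and so is unimodular. As in~\cite{Th}, we apply Theorem~\ref{t:serre} to the set $V$ of vertices $wW_\emptyset=\{w\}$, which we identify with $W$. Thus automorphisms of $\Sigma$ are understood to preserve $V$.

This convention does not affect the Main Theorem or Theorem~\ref{t:general}. If $G'$ is the group obtained by dropping it, then $G$ is closed in $G'$ and contains the uniform lattice $W$ of $G'$. Hence $G\bs G'$ is compact and has a finite invariant measure~\cite[Lemma 1.6]{R}. Uniform and nonuniform lattices in $G$ therefore remain so in $G'$, and all covolumes are multiplied by the same constant.

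\section{Group actions on $W$--sets}\label{s:group_actions}

Throughout this section we fix $s\in S$ and a subgroup $C\leq A$ which fixes the star of $s$. We prove the following result, whose terms are defined in Section~\ref{ss:definitions}.

\begin{theorem}\label{t:lifting}
Let $Y$ be a transitive $W$--set, with a twisted action of a group $H$ having finite stabilisers. Then there is a discrete subgroup $\G\leq G$ which surjects onto $H$, such that
\[ \mu(\G\bs G)=\sum_{y\in H\bs Y}\frac{1}{|\Stab_H(y)|}. \]
The quotient $\G\bs G$ is compact if and only if $H\bs Y$ is finite.
\end{theorem}

\subsection{Definitions and notation}\label{ss:definitions}

A \emph{$W$--set} is a set $Y$ with a right action of $W$, written $y\cdot w$.

\begin{definition}\label{d:twisted}
A \emph{twisted action} of $H$ on a $W$--set $Y$ is a faithful left action of $H$ on the set $Y$, together with a homomorphism $H\to C$, $h\mapsto h_y$, for each $y\in Y$, such that:
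\begin{enumerate}
\item[(a)] $h(y\cdot r)=(hy)\cdot h_y(r)$ for all $h\in H$, $y\in Y$ and $r\in S$; and
\item[(b)] the homomorphism $h\mapsto h_y$ is unchanged when $y$ is moved by an element of $H$ or by a generator $r\neq s$.
\end{enumerate}
\end{definition}

Let $Y$ and $H$ be as in Theorem~\ref{t:lifting}. Choose $y_0\in Y$, let $p:W\to Y$ be the surjection $p(w)=y_0\cdot w$, and abbreviate $h_{p(w)}$ to $h_w$. A \emph{lift} of $h\in H$ is a map $g:W\to W$ such that
\[ p\circ g=h\circ p \qquad\mbox{and}\qquad g(wr)=g(w)\,h_w(r)\quad\mbox{for all $w\in W$, $r\in S$.} \]

\subsection{Existence of lifts}

\begin{lemma}\label{l:lifts}
Let $h\in H$ and $u,v\in W$, with $hp(u)=p(v)$. Then $h$ has a unique lift $g$ with $g(u)=v$. This lift satisfies
\begin{equation}\label{e:local}
g(wz)=g(w)\,h_w(z)\qquad\mbox{for $w\in W$, $T$ spherical and $z\in W_T$.}
\end{equation}
\end{lemma}

\begin{proof}
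Uniqueness holds because $S$ generates $W$. For existence, let each $r\in S$ act on $W\times W$ by
\[ (w,w')\longmapsto (wr,\,w'h_w(r)). \]
If $T$ is spherical, then the restriction of $h_w$ to $T$ depends only on the coset $wW_T$. For $s\notin T$ this follows from (b). For $s\in T$, the set $T$ lies in the star of $s$, so the restriction is always the identity. Hence a word in the letters of $T$, with product $z\in W_T$, acts by
\begin{equation}\label{e:word}
(w,w')\longmapsto (wz,\,w'h_w(z)).
\end{equation}
In particular the defining relators act trivially, and we have a right action of $W$ on $W\times W$.

In the first coordinate this action is simply transitive, so the orbit of $(u,v)$ is the graph of a map $g:W\to W$. By~\eqref{e:word}, this map satisfies~\eqref{e:local}. By (a), the set $\{(w,w')\mid hp(w)=p(w')\}$ is invariant. It contains $(u,v)$, so $p\circ g=h\circ p$.
\end{proof}

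\subsection{The group of lifts}

\begin{proof}[Proof of Theorem~\ref{t:lifting}]
Let $\G$ be the set of all lifts of elements of $H$. Suppose $g$ lifts $h$ and $g'$ lifts $h'$. Since $p(g'(w))=h'p(w)$, we have $h_{g'(w)}=h_w$ by (b), and so
\[ gg'(wr)=g\big(g'(w)\,h'_w(r)\big)=gg'(w)\,(hh')_w(r). \]
Thus $gg'$ lifts $hh'$. By uniqueness in Lemma~\ref{l:lifts}, the lift of $h^{-1}$ taking $g(1)$ to $1$ is a two-sided inverse of $g$. Hence $\G$ is a group of permutations of $W$.

By~\eqref{e:local}, the elements of $\G$ take spherical cosets to spherical cosets, so $\G$ acts faithfully on $\Sigma$ by simplicial automorphisms. These are isometries, since on the chamber of $w$ a lift $g$ of $h$ agrees with the element $z\mapsto g(w)h_w(w^{-1}z)$ of $W\rtimes A$. Therefore $\G\leq G$.

As $p$ is onto, each $h\in H$ has a lift, and the equation $p\circ g=h\circ p$ determines $h$ from $g$. This gives a surjective homomorphism $\G\to H$. Lemma~\ref{l:lifts} says that, for all $u,v\in W$, it restricts to a bijection
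\[ \{g\in\G\mid g(u)=v\}\longrightarrow\{h\in H\mid hp(u)=p(v)\}. \]
So $p$ induces a bijection $\G\bs W\to H\bs Y$, and $\Stab_\G(u)\cong\Stab_H(p(u))$ for all $u$. Now apply Theorem~\ref{t:serre}.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

We construct transitive $W$--sets in Section~\ref{ss:sets} and twisted actions on them in Section~\ref{ss:actions}, and we compute covolumes in Section~\ref{ss:conclusion}.

Put $s=s_2$, $t=s_1$, $C=\langle\alpha_1\rangle$ and $q=|C|\geq2$. By Conditions~\eqref{c:fix} and~\eqref{c:free}, the group $C$ fixes the star of $s$ and acts freely on the orbit $Ct$. In particular, $Ct$ is disjoint from the star of $s$. All that we need from Condition~\eqref{c:halvable} is that
\begin{equation}\label{e:even}
\mbox{$m_{rr'}$ is even or infinite whenever $r\in Ct\cup\{s\}$ and $r'\neq r$.}
\end{equation}
Indeed, if $m_{rr'}$ is odd then $r'$ and $rr'r$ generate the whole dihedral group $W_{\{r,r'\}}$, which is therefore not halvable along $r$. This proves~\eqref{e:even} for $r=s$ and $r=t$, and the other cases follow because $C$ preserves labels.

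\subsection{The $W$--sets $Y_n$ and $Y_\infty$}\label{ss:sets}

Let $Q$ be the elementary abelian $2$--group with basis $\{\bar r\mid r\in Ct\}$, written multiplicatively, and put $\bar r=1$ for $r\in S-Ct$. The group $C$ acts on $Q$, with $c(\bar r)=\overline{c(r)}$ for all $c\in C$ and $r\in S$.

Let $H_\infty$ be the abelian group of sequences $x=(x_1,x_2,\ldots)$ in $C$ with only finitely many nontrivial terms. For $k\geq0$, let $H_k$ be the subgroup, of order $q^k$, on which $x_i=1$ for all $i>k$. Fix $n\in\{1,2,\ldots,\infty\}$ and define
\[ Y_n=\coprod_k\; Q\times(H_n/H_k), \]
where $k$ runs over the integers with $0\leq k\leq n$. We call $Q\times\{xH_k\}$ a \emph{block} of \emph{level} $k$.

For $x\in H_n$ and each level $k\geq1$, consider the pair of points
\begin{equation}\label{e:pairs}
\big\{\,(1,\,xH_{k-1}),\ \ (x_k(\bar t),\,xH_k)\,\big\}.
\end{equation}
To give $xH_{k-1}$ is the same as to give $xH_k$ and $x_k$, and the $q$ elements $c(\bar t)$, for $c\in C$, are distinct and nontrivial. Hence any two of these pairs are equal or disjoint. Let $\sigma$ be the involution of $Y_n$ which exchanges the two points of each pair and fixes all other points.

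\begin{lemma}\label{l:Wset}
The formulas
\[ y\cdot s=\sigma(y),\qquad (z,xH_k)\cdot r=(z\bar r,xH_k)\quad\mbox{for $r\neq s$} \]
define a transitive action of $W$ on $Y_n$.
\end{lemma}

\begin{proof}
The square of each generator acts trivially. Consider a relator $(rr')^m$ not involving $s$. By~\eqref{e:even}, either $m$ is even or $\bar r=\bar r'=1$, so this relator holds in $Q$. In a relator $(sr)^m$, the generator $r$ lies in the star of $s$, so $\bar r=1$. This relator thus acts as $\sigma^m$, which is trivial by~\eqref{e:even}.

The generators other than $s$ generate a group which is transitive on each block, and $s$ links the block of $xH_{k-1}$ to that of $xH_k$. Any two of our cosets are contained in a common $H_k$, so the action is transitive.
\end{proof}

\subsection{Group actions on $Y_n$ and $Y_\infty$}\label{ss:actions}

For $h=(h_1,h_2,\ldots)\in H_n$, put $h_0=1$ and define
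\begin{equation}\label{e:Haction}
h(z,xH_k)=(h_k(z),\,hxH_k),\qquad h_y=h_k\quad\mbox{for $y$ of level $k$.}
\end{equation}

\begin{lemma}\label{l:twisted}
This is a twisted action of $H_n$ on $Y_n$.
\end{lemma}

\begin{proof}
The action is free on level $0$, hence faithful. Both $H_n$ and the generators $r\neq s$ preserve levels, which gives (b). For $r\neq s$, property (a) is the identity $h_k(z\bar r)=h_k(z)\overline{h_k(r)}$. Finally, $h$ takes the pair~\eqref{e:pairs} defined by $x$ and $k$ to the pair defined by $hx$ and $k$. So $h$ commutes with $\sigma$, which is (a) for $r=s$.
\end{proof}

\subsection{Conclusion}\label{ss:conclusion}

The group $H_n$ permutes the blocks of level $k$ transitively, and each of these blocks has stabiliser $H_k$. So point stabilisers are finite, and Theorem~\ref{t:lifting} provides a discrete subgroup $\G_n\leq G$. By the orbit--stabiliser theorem for $H_k$ acting on one block, level $k$ contributes $|Q|/|H_k|$ to the covolume. Thus
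\[ \mu(\G_n\bs G)=|Q|\sum_{k=0}^n q^{-k}<\infty. \]
The set $H_n\bs Y_n$ is finite exactly when $n$ is finite. Hence $\G_1,\G_2,\ldots$ are uniform lattices, $\G=\G_\infty$ is a nonuniform lattice, and the covolumes of the $\G_n$ increase strictly to that of $\G$. The Main Theorem is proved. \qed

\subsection{Proof of Corollary~\ref{c:consequences}}\label{ss:corollary}

We have just seen that the covolume of $\G$ is a limit of other covolumes. By Theorem~\ref{t:lifting}, $\G$ surjects onto $H_\infty$. This is an infinite abelian group of finite exponent, so neither it nor $\G$ is finitely generated. \qed

\section{Proof of Theorem~\ref{t:general}}\label{s:general}

Suppose now only that a nontrivial element of $A$ fixes the star of $s\in S$. Some power of it generates a group $C$ of prime order $q$. Choose $t\in S$ not fixed by $C$. As before, $C$ acts freely on $Ct$, and $Ct$ is disjoint from the star of $s$. Put
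\[ I=\{r\in S-\{s\}\mid m_{sr}<\infty\}. \]
Since~\eqref{e:even} may fail, we change the group $Q$ and the action of $s$.

\subsection{A finite quotient}

The next lemma is a simple case of the separability of special subgroups (compare Cooper--Long--Reid~\cite{CLR}).

\begin{lemma}\label{l:quotient}
There is a surjective homomorphism $w\mapsto\bar w$ from $W$ to a finite group $Q$, with $A$--invariant kernel, such that no $\bar r$ with $r\in S$ lies in the subgroup generated by the $\bar r'$ with $r'\in S-\{r\}$.
\end{lemma}

\begin{proof}
Put $b_{rr'}=2\cos(\pi/m_{rr'})$, where $m_{rr}=1$ and $\pi/\infty=0$. These algebraic integers generate a subring $R$ of $\mathbb{R}$ which is a free abelian group of finite rank. So $R/3R$ is a finite ring in which $1\neq-1$. The geometric representation of $W$ (see~\cite[Section 5.3]{Hu}) is given on a basis $(e_r)_{r\in S}$ by $r(e_{r'})=e_{r'}+b_{rr'}e_r$. Let $Q$ be the image of its reduction modulo $3R$. The kernel is $A$--invariant, because $A$ acts on the matrices through conjugation by permutation matrices. For $r'\neq r$, the element $\bar r'$ preserves the $e_r$--coordinate of every vector, whereas $\bar r(e_r)=-e_r$.
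\end{proof}

Let $P$ be the image of $W_I=\langle I\rangle$ in $Q$. The group $C$ acts on $Q$, fixing $\bar s$ and every element of $P$. By Lemma~\ref{l:quotient}, we have $\bar s\notin P$, and the $q+1$ cosets $P$ and $c(\bar t)P$, for $c\in C$, are distinct.

\subsection{The actions of $W$ and $H_n$}

With this $Q$, define the set $Y_n$ as in Section~\ref{ss:sets}, and let $H_n$ act by~\eqref{e:Haction}. Let $\sigma$ now be the involution which exchanges the two points of each of the disjoint pairs
\[ \big\{\,(u,\,xH_{k-1}),\ \ (x_k(\bar t)u,\,xH_k)\,\big\},\qquad u\in P, \]
and fixes all other points. As $C$ fixes $P$ pointwise, $H_n$ again commutes with $\sigma$.

The group $W$ acts on each block by $(z,xH_k)*w=(z\bar w,xH_k)$. We alter this action, in the manner of Neumann's permutational products~\cite{N}, by setting
\[ y\cdot s=\sigma(\sigma(y)*s),\qquad y\cdot r=y*r\quad\mbox{for $r\neq s$.} \]
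Since $\sigma$ commutes with the $*$--action of $W_I$, we have $y\cdot r=\sigma(\sigma(y)*r)$ for every $r\in I\cup\{s\}$. Each defining relator is a word in $S-\{s\}$ or a word in $I\cup\{s\}$, so the new formulas also define an action of $W$. The action of $H_n$ is twisted with respect to it: the proof of Lemma~\ref{l:twisted} applies, once we note that $H_n$ commutes with $y\mapsto y*s$ as well as with $\sigma$.

\begin{lemma}\label{l:transitive}
The new action of $W$ on $Y_n$ is transitive.
\end{lemma}

\begin{proof}
Any $W$--set determines a bipartite graph, possibly with multiple edges. The black vertices are the orbits of $\langle S-\{s\}\rangle$, the white vertices are the orbits of $\langle I\cup\{s\}\rangle$, and each orbit of $W_I$ is an edge joining the two vertices which contain it. This graph is connected if and only if the $W$--set is transitive.

Let $X$ be the graph of $Q$, on which $W$ acts by right multiplication. Its edges are the cosets $zP$. It is finite and connected, and all degrees are at least $2$ because $\bar s,\bar t\notin P$. So $X$ contains a cycle. Left multiplication by $Q$ is transitive on edges, so every edge lies on a cycle. Therefore $X$ remains connected when the edge $P$ is deleted.

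The graph of $(Y_n,*)$ consists of one copy of $X$ for each block. The graph of $(Y_n,\cdot)$ has the same edges and black vertices, and $\sigma$ identifies its white vertices with the old ones. Under this identification, the new graph is obtained from the old by exchanging the white endpoints of $e$ and $\sigma(e)$, for each pair of edges $\{e,\sigma(e)\}$.

We show by induction on $k$ that the vertices of any block of level $k$ lie in one component of the new graph. Let $e\neq P$ be an edge of this block, with old black and white endpoints $b$ and $d$. It is enough to connect $b$ to $d$. If $\sigma(e)=e$, they are still adjacent. Otherwise $k\geq1$, and $\sigma(e)$ is an edge of a block of level $k-1$, with old black and white endpoints $b'$ and $d'$. In the new graph $b$ is adjacent to $d'$ and $b'$ is adjacent to $d$, while $d'$ is connected to $b'$ by induction. This completes the induction.

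The exchanged edges also join the block of $xH_{k-1}$ to that of $xH_k$, for all $x$ and $k$. Hence the new graph is connected.
\end{proof}

Theorem~\ref{t:lifting} now applies. Sections~\ref{ss:conclusion} and~\ref{ss:corollary} used nothing about $Q$ except its finiteness, so they carry over unchanged and prove Theorem~\ref{t:general}. \qed

\section{Examples}\label{s:examples}

Many Davis complexes satisfying the hypotheses of the Main Theorem are described in~\cite[Section 5]{Th}. We illustrate each of our two constructions with one example.

\subsection{The trivalent tree}

Let $S=\{s,t,t'\}$, with all products of distinct generators of infinite order, and let $C$ be generated by the transposition of $t$ and $t'$. Then $\Sigma$ is the barycentric subdivision of the trivalent tree. Each block of Section~\ref{ss:sets} is a square, with corners $1$, $\bar t$, $\bar t\bar t'$ and $\bar t'$. In a square of positive level, $s$ links the corners $\bar t$ and $\bar t'$ to the corners $1$ of two squares one level down. The lattice $\G_n$ has covolume $8-2^{2-n}$, and $\G$ has covolume $8$.

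\subsection{Polygonal complexes with odd labels}

Let $L$ be the Petersen graph, whose vertices are the $2$--element subsets of $\{1,\ldots,5\}$, joined when they are disjoint. Give every edge the same label $m\geq2$. Then $\Sigma$ subdivides a complex of $2m$--gons with all vertex links $L$. The transposition $(1\,2)$ acts nontrivially on $L$ and fixes the star of $\{1,2\}$, so Theorem~\ref{t:general} applies for every $m$. When $m$ is odd, Condition~\eqref{c:halvable} fails at every vertex, and so these complexes are not covered by the Main Theorem.

\end{document}
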